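\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,tikz}

\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\cA{\mathcal{A}}
\DeclareMathOperator\Stab{Stab}
\DeclareMathOperator\Fix{Fix}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{op}{Problem}

\title[Simplest aperiodic configurations]{Simplest aperiodic configurations of countable subshifts in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ballier and Jeandel proved that a countable two-dimensional SFT with an aperiodic configuration has a simplest one for the inclusion of languages. We determine the dimensions in which this holds: it is true for $d\leq3$ and false for every $d\geq4$. We also solve their problem of characterizing level~$2$ of this pre-order, in every dimension: it consists of the semilinear configurations whose group of periods has rank $d-2$. The characterization rests on a criterion for semilinearity in terms of limit points, valid for arbitrary configurations.
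\end{abstract}

\maketitle

\section*{Introduction}

A finite set of Wang tiles may tile the plane without tiling it periodically~\cite{Be}. This cannot happen when there are only countably many tilings~\cite{BDJ}. In the language of symbolic dynamics, the aperiodic configurations of a countable \emph{subshift of finite type} (SFT) always have periodic ones in their orbit closures, and one may ask what happens at the border between the two kinds.

Write $x\preceq y$ when every pattern of $x$ appears in $y$. Call an aperiodic configuration \emph{simplest} when every configuration strictly below it has a non-zero period. Ballier and Jeandel proved that a countable planar SFT with an aperiodic configuration has a simplest one, and that it lies at \emph{level}~$2$ of $\preceq$ \cite[Theorems~4.7 and~4.10]{BJ}. This is not automatic, since Salo and T\"orm\"a built a countable SFT with an infinite decreasing chain~\cite{ST}. Ballier and Jeandel asked for a description of level~$2$, and they left some Cantor-Bendixson ranks undecided.

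T\"orm\"a later settled the question of ranks~\cite{To}. Grandjean, Hellouin de Menibus and Vanier showed that, in any planar subshift, the places where periods fail can be gathered around one point, and that this is false for three-dimensional subshifts~\cite{GHV}. Callard and Hellouin de Menibus showed that the existence of an aperiodic configuration is $\Sigma^1_1$-complete for SFTs of dimension at least~$4$, and conjectured that three-dimensional SFTs are better behaved~\cite{CH}.

We obtain two results on countable SFTs of dimension $d$.
\begin{itemize}
\item \emph{The existence theorem of Ballier and Jeandel holds exactly when $d\leq3$.} Theorem~\ref{thm:three} proves it in dimension~$3$. For each $d\geq4$, Theorem~\ref{thm:four} gives a countable SFT that has aperiodic configurations but no simplest one.
\item \emph{For every $d\geq2$, level~$2$ consists of the semilinear configurations whose group of periods has rank $d-2$.} One of them lies below every configuration whose periods have rank at most $d-2$ (Theorem~\ref{thm:levels}). For $d=2$ this answers \cite[Problem~1]{BJ} positively.
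\end{itemize}
The second result comes from Theorem~\ref{thm:crit}, a criterion for semilinearity that requires neither finite type nor countability.

\section{Basic definitions and properties}

\subsection{Notations}

Let $\Sigma$ be a finite alphabet. The group $\Z^d$ acts on the compact space $\Sigma^{\Z^d}$ of \emph{configurations} by $\sigma^vc(u)=c(u+v)$. A \emph{subshift} is a closed invariant set. It is an \emph{SFT} if it is defined by finitely many forbidden patterns, and its \emph{range} is then a bound on their diameters. We use the maximum norm, with balls $B(u,r)$.

The periods of $c$ form a group $\Stab(c)$, and the \emph{corank} of $c$ is
\[\delta(c)=d-\operatorname{rank}\Stab(c).\]
We call $c$ \emph{fully periodic} if $\delta(c)=0$, \emph{aperiodic} if $\delta(c)=d$, and \emph{$N$-periodic} if $N\Z^d\subseteq\Stab(c)$. It has a period \emph{along} $q$ if a non-zero multiple of $q$ is a period. We write $\Fix(\Lambda)$ for the set of configurations invariant under $\Lambda$.

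If $X$ is a countable SFT and $\Lambda$ is a subgroup of rank $d-1$, then $X\cap\Fix(\Lambda)$, under a transversal shift, is conjugate to a countable one-dimensional SFT. The known structure of these gives the following.

\begin{prop}[{\cite[Lemma~4.8]{PS}, \cite[Section~3.1]{ST}}]\label{prop:1d}
The subshift $X\cap\Fix(\Lambda)$ has finite Cantor-Bendixson rank and finitely many fully periodic points. Each of its points consists of a bounded number of slabs parallel to $\Lambda$, possibly infinite. Each slab has bounded thickness or is filled by one of these fully periodic points. The bounds depend only on $X$ and $\Lambda$.
\end{prop}

\subsection{The pre-order and the derivation}

We have $x\preceq c$ if and only if $x$ is in the orbit closure of $c$, and then $\Stab(c)\subseteq\Stab(x)$. We write $x\prec c$ if moreover $c\not\preceq x$. The \emph{level} of $c$ is the supremum of the integers $n$ for which there is a chain $c\succ c_1\succ\dots\succ c_n$.

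Let $\omega(c)$ be the subshift of all limits of sequences $\sigma^{v_n}c$ with $v_n\to\infty$ in $\Z^d/\Stab(c)$. Isolated points are dense in a countable compact metric space. So a configuration $c$ of a countable subshift is isolated in its orbit closure, and therefore
\[\omega(c)=\{x: x\prec c\}.\]
In particular, level~$0$ consists of the fully periodic configurations.

The \emph{Cantor-Bendixson derivatives} $X^{(\alpha)}$ are obtained by removing isolated points at successor ordinals and intersecting at limit ordinals. They are subshifts, and $c\in X^{(\alpha)}$ implies $\omega(c)\subseteq X^{(\alpha+1)}$. If $X$ is countable, then $X^{(\alpha)}=\emptyset$ for some countable $\alpha$, and the least such $\alpha$ is the \emph{rank} of $X$.

\begin{lemma}\label{lem:dich}
Let $X$ be a countable subshift and let $F_1\subseteq F_2\subseteq\cdots$ be invariant sets with union $F$. Let $K\subseteq X$ be contained in no $F_n$. Then there are an integer $m$ and a subshift $Z\subseteq X$ with $K\cap Z\subseteq F_m$ such that one of the following holds:
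\begin{enumerate}
\item some $c\in K\setminus F$ satisfies $\omega(c)\subseteq Z$;
\item there are $y_n\in K\setminus F_n$ such that all limit points of all sequences $(\sigma^{u_n}y_n)_n$ lie in $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\alpha>0$ be least such that $K\cap X^{(\alpha)}$ is contained in some $F_m$, and put $Z=X^{(\alpha)}$. If $\alpha$ is a limit, take $\beta_n\nearrow\alpha$ and $y_n\in (K\cap X^{(\beta_n)})\setminus F_n$. This gives (2). If $\alpha=\beta+1$, any point of $(K\cap X^{(\beta)})\setminus F$ gives (1). If there is no such point, take $y_n\in (K\cap X^{(\beta)})\setminus F_n$. These lie in $F$, so each orbit contains $y_n$ for only finitely many $n$, and (2) follows.
\end{proof}

\subsection{Semilinear configurations}

A subset of $\Z^d$ is \emph{semilinear} if it is first-order definable in Presburger arithmetic $(\Z,+,<)$; see~\cite{GS}. By quantifier elimination, these sets are the Boolean combinations of rational half-spaces and cosets of finite-index subgroups.

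\begin{defi}
A configuration $c$ is \emph{semilinear} if each set $c^{-1}(s)$, $s\in\Sigma$, is semilinear. Equivalently, $c(u)$ depends only on $u$ modulo some integer and on the signs at $u$ of finitely many integer affine forms.
\end{defi}

\section{Structural properties}

Muchnik characterized semilinear sets by the semilinearity of their sections together with local periodicity for a \emph{finite} set of vectors~\cite{Mu}. The next theorem is of the same kind, but it assumes no uniformity: each limit point may have its own periods. Recovering a set from its borders in a direction of periodicity is an idea from Muchnik's proof.

\begin{theorem}\label{thm:crit}
A configuration $c\in\Sigma^{\Z^d}$ is semilinear if and only if every $x\in\omega(c)$ is semilinear and satisfies $\delta(x)<\delta(c)$.
\end{theorem}

\begin{proof}
$\Rightarrow$: Choose a basis in which $\Stab(c)$ has finite index in $\Z^r\times\{0\}$. Then $c$ is described by a modulus $N$ and affine forms $\ell_i$ that do not involve the first $r$ coordinates. Let $x=\lim\sigma^{v_n}c$ with $v_n\to\infty$ modulo $\Stab(c)$. Passing to a subsequence, assume that $v_n$ is constant modulo $N$ and that each $\ell_i(v_n)$ is constant or tends to $\pm\infty$. Then $x$ is described by $N$ and by translates of the forms for which $\ell_i(v_n)$ is constant. The linear parts of these forms vanish on $\Z^r\times\{0\}$ and on all differences $v_n-v_m$, hence on a group of rank greater than $r$. So $\delta(x)<\delta(c)$.

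$\Leftarrow$: For a clopen set $U\subseteq\Sigma^{\Z^d}$, put $S(U)=\{u:\sigma^uc\in U\}$. Call $U$ \emph{tame} if $S(V)$ is semilinear for every clopen $V\subseteq U$. Finite unions and translates of tame sets are tame. Let $K$ be the subshift of points that have no tame neighborhood. By compactness, every clopen set disjoint from $K$ is tame. It therefore suffices to prove that $K=\emptyset$.

If $V$ misses $\omega(c)$, then $S(V)$ is a finite union of cosets of $\Stab(c)$. Hence $K\subseteq\omega(c)$. There are only countably many semilinear configurations, so if $K\neq\emptyset$ it has an isolated point $y$. Take a clopen $U$ with $U\cap K=\{y\}$. Take also $h\in\Stab(y)$ with no non-zero multiple in $\Stab(c)$, and a limit point $z\in\omega(c)$ of $(\sigma^{nh}c)_{n\geq0}$.

Let $V\subseteq U$ be clopen. If $y\notin V$, then $V$ is tame. If $y\in V$, then $V\setminus\sigma^{-h}V$ and $\sigma^{-h}V\setminus V$ both miss $K$. So the sets of exits and entries
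\[E=\{u\in S(V):u+h\notin S(V)\},\qquad E'=\{u\notin S(V):u+h\in S(V)\}\]
are semilinear. So is $T=\{u:\sigma^uz\in V\}$, since $z$ is semilinear. Now $u\in S(V)$ if and only if one of the following holds:
\begin{itemize}
\item the sequence $u,u+h,u+2h,\dots$ meets $E\cup E'$, and first does so in $E$;
\item this sequence misses $E\cup E'$, and $u\in T$.
\end{itemize}
This is a Presburger definition of $S(V)$. Thus $U$ is tame, contradicting $y\in K$.
\end{proof}

In a countable SFT, the corank of a configuration is bounded in terms of those below it. The last step of the proof is the argument used in~\cite{BDJ} for level~$1$.

\begin{lemma}\label{lem:corank}
Let $c$ belong to a countable SFT $X$, and let $j\geq 0$. If $\delta(x)\leq j$ for all $x\prec c$, then $\delta(c)\leq\max(2j,j+1)$.
\end{lemma}

\begin{proof}
Suppose that $k=\delta(c)>\max(2j,j+1)$. View $c$ and its limit points as functions on the group $\Gamma=\Z^d/\Stab(c)$, of rank $k$. A subgroup $\Lambda\leq\Gamma$ of rank at least $2$ has one end. Applying this in each coset gives:
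\begin{itemize}
\item[$(*)$] if each translation in $\Lambda$ changes a function on $\Gamma$ at only finitely many points, then this function agrees with a $\Lambda$-invariant one outside a finite set.
\end{itemize}

Let $y$ be isolated in $\omega(c)$ by a clopen set $U$. The group $\Lambda_y=\Stab(y)/\Stab(c)$ has rank at least $k-j\geq2$. For $h\in\Stab(y)$, the symmetric difference of $U$ and $\sigma^{-h}U$ misses $\omega(c)$. So $(*)$ applies to the indicator of the infinite set $\{u\in\Gamma:\sigma^uc\in U\}$. This set therefore contains all but finitely many points of some coset $u_y+\Lambda_y$.

If $y'$ is another isolated point, then $\Lambda_y\cap\Lambda_{y'}$ has rank at least $k-2j\geq1$. Take $h$ of infinite order in it, and a limit point $z$ of $(\sigma^{nh}c)_n$. Then $\sigma^{u_y}z=y$ and $\sigma^{u_{y'}}z=y'$. Thus the isolated points of $\omega(c)$ form one orbit. As they are dense, every point of $\omega(c)$ is $\Lambda_y$-invariant.

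It follows that $(*)$ applies to $c$ itself: it differs from a $\Lambda_y$-invariant configuration $b$ exactly on a finite non-empty set $F\subseteq\Gamma$. Note that $b\in\omega(c)\subseteq X$. Choose $h\in\Lambda_y$ such that the sets $F+ih$, $i\in\Z$, are far apart compared with the range of $X$. Copying $c|_F$ into $b$ on any family of these sets gives a point of $X$. Hence $X$ is uncountable, a contradiction.
\end{proof}

Call a subshift \emph{layered} if it has the form $\bigcup_{i=1}^m\Fix(\Lambda_i)$, where the $\Lambda_i$ have rank $d-1$ and span distinct hyperplanes. A finite union of layered subshifts is contained in a layered one: intersect the groups that have the same span. The first part of the next lemma is the planar argument of \cite[Lemma~5.2]{BJ} and~\cite{GHV}, with lines replaced by hyperplanes.

\begin{lemma}\label{lem:layered}
A layered subshift is an SFT, whose forbidden patterns can be computed from the $\Lambda_i$. A countable subshift $Z$ whose points all have corank at most $1$ is contained in a layered subshift.
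\end{lemma}

\begin{proof}
Fix finite symmetric generating sets of the $\Lambda_i$. A ball \emph{breaks} $\Lambda_i$ if it contains two differently colored cells that differ by a generator of $\Lambda_i$. We show by induction on $m$ that a configuration outside the union has a ball of bounded radius breaking every $\Lambda_i$. The case $m=1$ is clear.

Take balls $B$ and $B'$ of bounded radius breaking $\Lambda_1,\dots,\Lambda_{m-1}$ and $\Lambda_2,\dots,\Lambda_m$ respectively. Move $B$ by generators of $\Lambda_m$. If its pattern ever changes, then $\Lambda_m$ is broken next to a copy of that pattern, and we are done. The same applies to $B'$ and $\Lambda_1$. Otherwise the two patterns repeat along $\Lambda_m$ and $\Lambda_1$. Since $\Lambda_1+\Lambda_m$ has finite index, two of their copies are at bounded distance. All these bounds are computable.

For the second statement, let $\alpha$ be least such that $Z^{(\alpha)}$ lies in a layered subshift $W$. Let $C$ be the clopen set of configurations with a forbidden pattern of $W$ at the origin. By compactness of $C$, $\alpha$ is not a limit. If $\alpha=\beta+1$, then $Z^{(\beta)}\cap C$ is compact and discrete. So $Z^{(\beta)}\setminus W$ consists of finitely many orbits, and enlarging $W$ to contain them contradicts minimality. Hence $\alpha=0$.
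\end{proof}

\section{The first levels of $\preceq$ in countable SFTs}

In the plane, levels $0$ and $1$ were described in~\cite{BDJ,BJ}, and level~$2$ was described under an additional bound on the Cantor-Bendixson rank \cite[Theorem~5.1]{BJ}. We remove this bound and the restriction on the dimension.

\begin{theorem}\label{thm:levels}
Let $X\subseteq\Sigma^{\Z^d}$ be a countable SFT, let $c\in X$, and let $k\in\{0,1,2\}$.
\begin{enumerate}
\item The configuration $c$ is at level $k$ if and only if it is semilinear and $\delta(c)=k$.
\item If $\delta(c)\geq k$, then some $x\preceq c$ is at level $k$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use three facts. The level of a semilinear configuration is at most its corank, by Theorem~\ref{thm:crit}. A configuration at level $k\leq2$ has corank at most $k$, by Lemma~\ref{lem:corank} with $j=0$ and then $j=1$. A point of $X$ of corank at most $1$ is semilinear, by Proposition~\ref{prop:1d}.

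These facts give (1) for $k\leq1$, as well as the ``if'' part for $k=2$. They also show that a configuration at level $2$ has corank $2$. Everything strictly below it is semilinear of corank at most $1$, so it is semilinear by Theorem~\ref{thm:crit}.

For (2), it is now enough to treat $k=2$. Let $Z$ be the orbit closure of $c$, and let $\alpha>0$ be least such that all points of $Z^{(\alpha)}$ have corank at most $1$. By Lemma~\ref{lem:layered}, $Z^{(\alpha)}$ lies in a layered SFT. By compactness, $\alpha$ is therefore a successor $\beta+1$. Take $x\in Z^{(\beta)}$ with $\delta(x)\geq2$. Its level is not $0$ or $1$, while all points of $\omega(x)\subseteq Z^{(\alpha)}$ have level at most $1$.
\end{proof}

In the plane, the affine forms describing a semilinear configuration vanish on finitely many rational lines. Outside a large disc, these lines group into half-strips with distinct directions. The configuration is periodic along each half-strip, and it is fully periodic on each sector between them. Conversely, every such picture is semilinear. These are the pictures of \cite[Theorem~5.1]{BJ}, so the case $d=2$ of the next statement answers \cite[Problem~1]{BJ}.

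\begin{cor}\label{cor:small}
In a countable SFT of dimension $d\leq3$, an aperiodic configuration has level at least $d$, with equality if and only if it is semilinear. For $d\leq2$, the aperiodic configurations at level $d$ are exactly the simplest ones, and one lies below every aperiodic configuration.
\end{cor}

\begin{proof}
Theorem~\ref{thm:levels} gives everything except the case of equality for $d=3$. A semilinear configuration has level at most $3$. Conversely, everything strictly below an aperiodic configuration at level $3$ is semilinear of corank at most $2$, so Theorem~\ref{thm:crit} applies.
\end{proof}

The existence of an aperiodic configuration is undecidable for general planar SFTs (see~\cite{GHV}). Countability changes this.

\begin{cor}
There is an algorithm which, given forbidden patterns defining a countable planar SFT $X$, decides whether $X$ has an aperiodic configuration.
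\end{cor}

\begin{proof}
Search for a semilinear aperiodic point of $X$. For each candidate, membership and aperiodicity are Presburger sentences, hence decidable. In parallel, search for a layered SFT containing $X$; inclusion of SFTs is semi-decidable by compactness. By Theorem~\ref{thm:levels} and Lemma~\ref{lem:layered}, exactly one search succeeds.
\end{proof}

We also obtain the obstruction of \cite[Theorem~5.3]{BJ} in every dimension. It is stated in this generality in~\cite{To}, with a reference to the planar proof.

\begin{cor}
If $\lambda$ is a limit ordinal, no countable SFT has rank $\lambda$, $\lambda+1$ or $\lambda+2$.
\end{cor}

\begin{proof}
If $X^{(\lambda+2)}=\emptyset$, the points of $X^{(\lambda)}$ have level at most $1$. So $X^{(\lambda)}$ lies in a layered SFT $W$, and by compactness so does $X^{(\beta)}$ for some $\beta<\lambda$. By Proposition~\ref{prop:1d}, $X\cap W$ has finite rank. Hence the rank of $X$ is less than $\lambda$.
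\end{proof}

\section{Simplest aperiodic configurations in dimension three}

Theorem~\ref{thm:levels}(2) fails for $k=3$, because lines in space need not meet.

\begin{prop}\label{prop:cones}
There is a countable three-dimensional SFT that has aperiodic configurations, none of them semilinear.
\end{prop}

\begin{proof}
We start from the familiar signal bouncing in a cone. Local rules in the $(x,z)$-plane define a region $K$ as follows. Its boundary consists of vertical lattice segments with $K$ on their right and of segments of slope $1$ with $K$ above. The only permitted corner is that of the cone $\{0\leq x\leq z\}$. A line of direction $(1,2)$ enters $K$ at every boundary curve, so there is at most one such curve. Thus $K$ is empty, the plane, a half-plane or a translate of the cone.

Color $K$ with two colors, separated by horizontal segments (first color below) and segments of slope $-1$ (second color below). Segments meet only at their ends. Each end is a lattice point of $\partial K$ shared by one segment of each kind, with one exception: a horizontal segment must start, alone, one unit above the apex. In the cone, this forces the horizontal segments to lie exactly at heights $1,2,4,\dots$ above the apex. In the other cases there is at most one segment of each kind. So this planar SFT is countable.

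Superimpose a copy in the coordinates $(x,z)$, constant in $y$, and a copy in the coordinates $(y,-z)$, constant in $x$. Require the two regions to be disjoint. If one region is empty, the configuration has a period. Otherwise their projections to the $z$-axis are disjoint, so both come from cones. Such configurations exist and are aperiodic. They are not semilinear, because the set of powers of $2$ is not.
\end{proof}

Simplest configurations nevertheless exist. We build them by gluing pieces of other configurations.

\begin{theorem}\label{thm:three}
A countable SFT $X\subseteq\Sigma^{\Z^3}$ that has an aperiodic configuration has a simplest one.
\end{theorem}

Let $p,q\in\Z^3$ span a plane $H$. A \emph{height} for $H$ is one of the two linear forms $\varphi$ with $|\varphi(u)|=\operatorname{dist}(u,H)$; it takes a discrete set of values on $\Z^3$. A configuration is \emph{flat} if it has two independent periods in $H$. It \emph{starts with} $b$ if it equals $b$ on some half-space $\{\varphi<s\}$, and \emph{ends with} $b$ if it equals $b$ on some $\{\varphi>s\}$.

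Suppose that $x\in X$ ends with a fully periodic $b$ and that $x'\in X$ starts with $b$. Translate $x'$ far upwards by a period of $b$. We can then \emph{stack} it on $x$, and the result is in $X$ because $X$ has finite type.

For a fully periodic $b\in X$, let $\cA(b)$ be the set of points of $X$ that have period $p$ and start with $b$. Call $b$ \emph{rich} for $(p,q,\varphi)$ if no non-zero multiple of $q$ is a period of all points of $\cA(b)$. Call $a\in\cA(b)$ \emph{good} if it has no period along $q$, while every limit point of $\sigma^{nq}a$, as $|n|\to\infty$, has one. We state two lemmas, deduce the theorem, and then prove them.

\begin{lemma}\label{lem:half}
If $b$ is rich, then $\cA(b)$ contains a good configuration.
\end{lemma}

We say that $y$ \emph{has period $p$ on} a set $E$ if $y(u\pm p)=y(u)$ for all $u\in E$.

\begin{lemma}\label{lem:split}
Let $P\subseteq\Z^3$ be a finite set of pairwise non-parallel non-zero vectors. There are integers $N,R$ with the following property. Let $k$ be a positive multiple of $N$. Suppose that $y\in X$ has a period from $P$ on each ball of radius $R$, but has no global period in $kP$. Then there are distinct $p,q\in P$, a height for their plane $H$, and $b,b',a,a',t\in X$ such that:
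\begin{enumerate}
\item $b$ and $b'$ are $N$-periodic, and $t$ is flat, starts with $b'$ and ends with $b$;
\item $a$ has period $Np$ and starts with $b$, while $a'$ has period $Nq$ and ends with $b'$;
\item neither $a$ nor $a'$ is invariant under $k\Z^3\cap H$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Apply Lemma~\ref{lem:dich} with $K=X$ and with $F_n$ the set of configurations having a non-zero period of norm at most $n$. In case (1) we are done. In case (2), choose $P$ so that every point of $Z$ has a period in $P$, and take $N,R$ from Lemma~\ref{lem:split}. For each $k=j!$ with $j\geq N$, that lemma applies to $y_n$ when $n$ is large.

There are finitely many possibilities for $p$, $q$, the height $\varphi$, $b$ and $b'$. One of them occurs for infinitely many $j$; fix it, together with one $t$. For every $m\geq1$, the group generated by $Np$ and $mq$ contains $j!\Z^3\cap H$ once $j$ is large. So $b$ is rich for $(Np,q,\varphi)$, and likewise $b'$ is rich for $(Nq,p,-\varphi)$.

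Take good configurations $a$ and $a'$ for these data, by Lemma~\ref{lem:half}. Let $c\in X$ be obtained by stacking $a'$, $t$ and $a$, from bottom to top.

Suppose that $c$ has a period $v\neq0$. If $\varphi(v)\neq0$, the period $Np$ of the top part spreads to all of $c$, so $a'$ has a period along $p$. If $\varphi(v)=0$, a multiple of $v$ equals $N(ip+jq)$ with $(i,j)\neq(0,0)$. Then $a$ is invariant under $Njq$ and $a'$ under $Nip$. Both cases contradict goodness, so $c$ is aperiodic.

Now let $x=\lim\sigma^{v_n}c$ with $|v_n|\to\infty$. If $\varphi(v_n)$ is unbounded, then $x$ has period $Np$ or $Nq$. Otherwise we may assume that $v_n=w+N(i_np+j_nq)$ and, by symmetry, that $|j_n|\to\infty$. The top part of $x$ then has a period along $q$, because $a$ is good. So does the rest, because $t$ and $a'$ have one. Thus $x$ has a period along $q$, and $c$ is simplest.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:half}]
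Suppose that $b$ is rich and that $\cA(b)$ has no good point. We first find a flat $t\in\cA(b)\setminus\{b\}$ that ends with a rich configuration.

Let $b$ be $N$-periodic. For $u\in\{0,\dots,N-1\}^3$, consider the closed set
\[K_u=\{a\in X\cap\Fix(p): a(u)\neq b(u),\text{ and }a=b\text{ on }\{\varphi<\varphi(u)\}\},\]
and let $K=\bigcup_uK_u$. Every point of $\cA(b)\setminus\{b\}$ has a translate in $K$. Since $b$ is rich, Lemma~\ref{lem:dich} applies with $F_n=\Fix(n!q)$. It gives a subshift $Z$ and a multiple $m$ of $N$ with $K\cap Z\subseteq\Fix(mq)$.

In case (1), the limit points of $\sigma^{nq}c$ are translates of $b$ or of points of $K\cap Z$, so $c$ would be good. We are therefore in case (2). Passing to a subsequence, assume that all $y_n$ lie in one $K_u$ and converge to some $t\in K_u\cap Z$. This $t$ has periods $p$ and $mq$.

We claim that, for each $s\geq\varphi(u)$, we have $y_n=t$ on $\{\varphi\leq s\}$ for large $n$. Let $E\ni u$ be a finite fundamental domain for $\Z p+\Z mq$ acting on $\{\varphi(u)\leq\varphi\leq s\}$. Suppose that the patterns of $y_n$ on the sets $E+jmq$ are not all equal. Then for some $j_n$, the pattern on $E+j_nmq$ equals the pattern on $E$ but differs from one of its two neighbors. We have $\sigma^{j_nmq}y_n\in K_u$. If this happened for infinitely many $n$, a limit would be a point of $K\cap Z$ without period $mq$. So for large $n$ all these patterns are equal, and they agree with $t$. This proves the claim.

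By Proposition~\ref{prop:1d}, $t$ ends with a fully periodic $b_1$. By the claim, for large $n$ we can replace the lower part of $y_n$ by $b_1$ and obtain a point of $\cA(b_1)$. If these points had a common period $m'q$, then $y_n$ would have period $mm'q$ for all large $n$, which is false. Hence $b_1$ is rich. Moreover $\cA(b_1)$ has no good point, since stacking one on $t$ would give a good point of $\cA(b)$.

We may therefore iterate. We get $b_0=b,b_1,b_2,\dots$ and $t_i\in\cA(b_i)\setminus\{b_i\}$ ending with $b_{i+1}$. Stack suitable translates of $t_0,t_1,t_2,\dots$ in this order. At each step there are infinitely many choices for the height at which the next piece first departs from the current periodic background. This gives uncountably many points of $X$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:split}]
For each plane $H$ spanned by two vectors of $P$, let $\Lambda_H$ be the intersection of the groups $\Z p+\Z q$ over distinct $p,q\in P\cap H$. Put $X_H=X\cap\Fix(\Lambda_H)$. Choose $N$ so that, for every $H$, we have $N\Z^3\cap H\subseteq\Lambda_H$ and all fully periodic points of $X_H$ are $N$-periodic. Let $\kappa$ be an integer larger than the range of $X$ and than $N|p|$ for all $p\in P$, and put $r=10\kappa$. Every point of the plane spanned by $p,q\in P$ is within $\kappa$ of $\Z Np+\Z Nq$.

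A \emph{defect} of a configuration $x$ is a cell $v$ such that $x(v)\neq x(v+Ne_i)$ for some basis vector $e_i$. A cell is \emph{singular} if it is within $r$ of a defect, and \emph{regular} otherwise. Two cells are \emph{adjacent} if they are at distance $1$. A \emph{component} is a connected component of the set of singular cells. Unless stated otherwise these words refer to $y$, and $D_C$ denotes the set of defects in a component $C$. If $w$ is regular, then $y$ agrees on $B(w,r)$ with a unique $N$-periodic $b_w\in X$. Adjacent regular cells have the same $b_w$.

By Proposition~\ref{prop:1d}, there is an integer $T$ bounding the variation of the height on every component of every point of every $X_H$. By compactness, there is $\rho$ such that for all $x\in X$:
\begin{itemize}
\item if $x$ has two periods from $P$ on $B(0,\rho-1)$, spanning $H$, then $x$ agrees on $B(0,2T+3r)$ with a point of $X_H$;
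\item if $x$ has three independent periods from $P$ on $B(0,\rho-1)$, then $0$ is regular in $x$.
\end{itemize}
Put $R=\rho+T+r$.

\smallskip
\emph{Step 1: for each component $C$ there is $p\in P$ such that $y$ has period $Np$ on $C$.}
Let $\Pi(u)\neq\emptyset$ be the set of vectors of $P$ that are periods on $B(u,\rho)$. Call $u$ an \emph{edge cell} of direction $p$ if $\Pi(u)=\{p\}$. In that case $p$ is a period on $B(u,R)$, so $\Pi(u\pm p)=\Pi(u)$. By induction,
\begin{equation}\label{eq:edge}
\begin{gathered}
\text{all cells of $u+\Z p$ are edge cells of direction $p$,}\\
\text{and $p\in\Pi(w)$ for every $w$ within $T+r$ of $u+\Z p$.}
\end{gathered}
\end{equation}
Call the singular cells that are not edge cells \emph{wall cells}. By the choice of $\rho$, the set $\Pi(u)$ of a wall cell spans a plane, and adjacent wall cells have the same plane.

Let $u_1,\dots,u_n$ be a path of wall cells, with plane $H$ and height $\varphi$. We claim that $|\varphi(u_i)-\varphi(u_1)|\leq T$ for all $i$. Choose $z_i\in X_H$ agreeing with $y$ on $B(u_i,2T+3r)$. By periodicity, $z_i$ and $z_{i+1}$ agree on the slab $\{|\varphi-\varphi(u_i)|\leq2T+2r\}$. If the claim holds up to $i$, then $z_1,\dots,z_{i+1}$ all agree on $\{|\varphi-\varphi(u_1)|\leq T+2r\}$. Hence $u_1,\dots,u_{i+1}$ are singular in $z_1$, and the definition of $T$ gives the claim for $i+1$.

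Suppose that $C$ has edge cells of different directions. Take a shortest path in $C$ between two such cells $u,u'$, of directions $p\neq q$. By~\eqref{eq:edge} it has inner cells. These are wall cells, and their plane contains $p$ and $q$. The heights of $u$ and $u'$ differ by at most $T+2$. So $u+\Z p$ and $u'+\Z q$ come within $T+2+\kappa$ of each other, contradicting~\eqref{eq:edge}.

Thus all edge cells of $C$ have one direction $p$. By~\eqref{eq:edge} and connectedness, $p$ lies in the plane of every wall cell of $C$. If $C$ has no edge cell, take any $p\in P$ in the common plane of its cells. In both cases $y(u\pm Np)=y(u)$ for all $u\in C$. We fix such a $p$ and call it the \emph{direction} of $C$.

\smallskip
\emph{Step 2: two consequences.}
\begin{itemize}
\item[(a)] If $C,C'$ have directions $p\neq q$ and $\varphi$ is a height for their plane, then one of the sets $\varphi(D_C)$, $\varphi(D_{C'})$ lies entirely above the other, at distance greater than $r$.
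\item[(b)] Let $x$ be a configuration whose defects all lie in components of $y$ of direction $p$. If $x$ agrees with $y$ within $2\kappa$ of these defects, then $x$ has period $Np$.
\end{itemize}
For (a), Step 1 shows that $D_C$ is invariant under $Np$ and $D_{C'}$ under $Nq$. These sets are more than $2r$ apart, so $|\varphi(v)-\varphi(v')|>2r-\kappa$ for all $v\in D_C$ and $v'\in D_{C'}$. Within each of the two sets of heights, gaps are at most $2r+1$. So the sets cannot interleave.

For (b), suppose that $x(u)\neq x(u+Np)$. Going from $u$ to $u+Np$ by steps $\pm Ne_i$, we find a defect of $x$ within $\kappa$ of $u$. It is a defect of $y$, so $u$ lies in a component of direction $p$. Also $y(u)\neq y(u+Np)$, contradicting Step 1.

By (b) with $x=y$, at least two directions occur among the components.

\smallskip
\emph{Step 3: the case where the directions span a plane $H$.}
Split the set of heights of defects into \emph{blocks}, cutting at every gap larger than $r$. By (a), the defects of a block all have one direction. Between consecutive blocks, and beyond an extreme block, $y$ agrees with a single $N$-periodic point of $X$ at all heights at least $3\kappa$ away from the blocks.

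For a run $J$ of consecutive blocks, define $y_J\in X$ by keeping $y$ around $J$ and continuing the two neighboring periodic backgrounds forever. If $J$ is unbounded on one side, nothing is changed on that side. By (b), if $I$ is a block of direction $p$, then $y_I$ has period $Np$.

Call a block $I$ \emph{wild} if $y_I$ is not invariant under $k\Z^3\cap H$. If all wild blocks had one direction $p\in H$, then $kp$ would be a period of $y$. So there are wild blocks $I$ above $I'$, of directions $p\neq q$, with no wild block between them. Take $a=y_I$ and $a'=y_{I'}$. Take $t=y_J$, where $J$ is the run of blocks between them; if there is none, let $t$ be the background between them. With $b'$ and $b$ the two ends of $t$, conditions (1)--(3) hold.

\smallskip
\emph{Step 4: the case where the directions span $\R^3$.}
Let $C$ be a component and let $O$ be a connected component of $\Z^3\setminus C$. The cells $w\in O$ adjacent to $C$ are regular. We show that they all have the same background $b_w=b_O$, by a standard parity argument (compare~\cite{Ti}). Fix a background $\beta$, and mark the edges $\{w,u\}$ with $w\in O$, $u\in C$ and $b_w=\beta$. Every triangle of the adjacency graph has an even number of marked edges. Triangles generate the cycle space, so the same holds for every cycle. If $\beta$ and another background both occurred, a cycle passing once through $O$ and once through $C$ would have exactly one marked edge.

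Let $y_C$ equal $y$ on $C$ and $b_O$ on each $O$. It agrees with $y$ within $r$ of $C$. Each ball of radius $\kappa$ lies in that neighborhood or in a single $O$. Hence $y_C\in X$ and its set of defects is $D_C$. By (b) it has period $Np$, where $p$ is the direction of $C$.

Follow a path between two components of different directions. Along it we find components $C,C'$, of directions $p\neq q$, joined by a path of regular cells with background $b$. By (a), choose the height for their plane $H$ so that $D_C$ is above $D_{C'}$. The half-space $\{\varphi<\min\varphi(D_C)-r\}$ is connected, misses $C$ and meets $C'$. So $a=y_C$ starts with $b$. Symmetrically, $a'=y_{C'}$ ends with $b$. Take $t=b'=b$.

Some component has a direction $p''\notin H$. By (a), a height for the plane of $p$ and $p''$ is bounded on one side on $D_C$. So $D_C$ is not invariant under $kq$. Likewise $D_{C'}$ is not invariant under $kp$, which gives (3).
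\end{proof}

\section{Dimension four and above}

\begin{theorem}\label{thm:four}
For every $d\geq4$ there is a countable SFT of dimension $d$ that has aperiodic configurations, and in which every aperiodic configuration is strictly above another one.
\end{theorem}

As in~\cite{CH}, we start from a planar SFT and break the periods in the additional directions at different places of the plane. The planar SFT must contain an infinite decreasing chain, and the first countable example of this is in~\cite{ST}. We need the following more precise property.

\begin{prop}\label{prop:Y}
There is a countable planar SFT $Y$ whose symbols mark, in each $y\in Y$, two sets $A(y),G(y)\subseteq\Z^2$ such that:
\begin{enumerate}
\item each of the two sets is empty or connected in the square grid;
\item for some $y\in Y$, both are non-empty;
\item if both are non-empty for $y$, then $y$ is aperiodic, and both are non-empty for some $y'\in\omega(y)$.
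\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
Write cells as $(u,t_1,\dots,t_{d-2})$ with $u\in\Z^2$. A configuration consists of a point $y\in Y$, constant in all the $t_j$, and of binary layers $\beta_1,\dots,\beta_{d-2}$. Put $S_1=A(y)$ and $S_j=G(y)$ for $j\geq2$. We require that $\beta_j$:
\begin{itemize}
\item vanish when $u\notin S_j$;
\item be non-decreasing in $t_j$ and constant in the other $t_i$;
\item be unchanged when $u$ moves between neighboring cells of $S_j$.
\end{itemize}
These rules are local. By (1), $\beta_j$ is determined by $y$ and a threshold in $\Z\cup\{\pm\infty\}$, so this SFT is countable.

If $S_j$ is empty or its threshold is infinite, the configuration is constant in $t_j$. If this happens for no $j$, then $A(y)$ and $G(y)$ are both non-empty, since $d\geq4$, and the configuration is aperiodic by (3). Such configurations exist by (2). Given one, shift it along a sequence of vectors of $\Z^2$ that realizes the limit $y'$ of (3). The thresholds do not change, so the limit is aperiodic. It is strictly below the given configuration.
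\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Y}]
We draw Fibonacci trees on dyadic intervals, as in Figure~\ref{fig:tree}. There are three layers. Each allows finitely many pictures in a unit square and is defined by local rules.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=.3]
\fill[black!45] (0,0)--(16,16)--(16,0)--cycle;
\foreach \xa/\xc/\xb in {0/8/16,0/4/8,0/2/4,0/1/2,4/6/8,8/12/16,12/14/16}
 {\filldraw[fill=black!15] (\xa,\xc)--(\xc,\xc)--(\xc,\xb)--cycle;}
\draw (0,0)--(0,16)--(16,16)--cycle;
\draw[ultra thick] (0,1)--(1,2)--(2,4)--(4,6)--(6,8)--(8,12)--(12,14)--(14,16);
\node at (2.5,13.5) {$\mathsf U$};
\node at (5,10.5) {$\mathsf L$};
\node at (11,5) {$\mathsf G$};
\end{tikzpicture}
\caption{A left node of type $T_4$. The set $A$ lies above the thick line.}
\label{fig:tree}
\end{figure}

\smallskip
\emph{First layer.}
Cut the plane into triangles by the lines on which $x$, $y$ or $y-x$ is an integer. Color each triangle $\mathsf U$, $\mathsf L$ or $\mathsf G$. Around a lattice point, read the six colors counterclockwise, starting from the direction $(1,0)$. We allow the three constant words and the following ones:
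\begin{center}
\begin{tabular}{ll@{\qquad}ll}
$\mathsf{UULLLU}$ & vertical rail & $\mathsf{LULLLU}$ & left junction\\
$\mathsf{LLLUUU}$ & horizontal rail & $\mathsf{LLLULU}$ & right junction\\
$\mathsf{LUUULL}$ & diagonal & $\mathsf{GULUGG}$ & cut point\\
$\mathsf{GUUUGG}$ & baseline & &
\end{tabular}
\end{center}
The \emph{ground} is the union of the closed $\mathsf G$-triangles. It is empty, the whole plane, or the half-plane under a baseline of slope $1$. The other color boundaries behave as follows.
\begin{itemize}
\item A vertical rail can end only at a right junction above and at a cut point below.
\item A horizontal rail can end only at a left junction on its left and at a cut point on its right.
\item A diagonal can end only at a left junction below and at a right junction above.
\item Rails do not cross, and a diagonal meets rails only at its ends.
\end{itemize}
The reflection $(x,y)\mapsto(-y,-x)$ preserves these rules and exchanges the two kinds of junctions. A \emph{region} is an edge-connected monochromatic component.

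Suppose that the ground is empty. If there were two vertical rails, both would extend downwards forever, and we could find a diagonal between them. Followed downwards, it would end at a left junction, whose horizontal rail would cross the right-hand vertical rail. So there is at most one vertical rail, and by symmetry at most one horizontal rail. Hence there is at most one junction, and all diagonals are unbounded. On a horizontal line of non-integer height, two diagonals are separated by a vertical rail. So there are finitely many boundaries and regions.

From now on, suppose that there is a baseline, and translate it to $y=x$. A \emph{node} is an interval $[a,b]$ such that $(a,b)$ is a junction. Its \emph{side} is left or right, as the junction is. Two nodes are nested or have disjoint interiors, since rails do not cross. If $(a,a)$ and $(b,b)$ are consecutive cut points, their rails cannot end before they meet at $(a,b)$. So $[a,b]$ is a node, which we call a \emph{leaf}.

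We claim that every left node is the left half of a node whose right half is a right node, and symmetrically. Let $[a,c]$ be a left node and put $b=2c-a$. No vertical rail meets $(a,c)\times(c,\infty)$, since it would cross the rail $[a,c]\times\{c\}$. So this half-strip has no junction, and the diagonal from $(a,c)$ reaches $(c,b)$. The vertical rail from $(c,c)$ cannot end below $(c,b)$, since the diagonal from its end would hit the interior of $[a,c]\times\{c\}$ from above. Thus $(c,b)$ is a right junction. No horizontal rail meets $[a,c)\times(c,b)$, since it would cross that vertical rail. So the rails going up from $(a,c)$ and left from $(c,b)$ meet at $(a,b)$, which proves the claim.

We call $[a,b]$ the \emph{parent} of its two halves. The square $[a,c]\times[c,b]$ consists of a $\mathsf U$-region and an $\mathsf L$-region, separated by its diagonal. The argument also shows that no node lies strictly between a node and its parent. Hence a node that is not a leaf is the parent of a maximal node strictly inside it.

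The \emph{outer end} of a node is the end it shares with its parent. Its \emph{outer child} is the half containing that end, that is, the child with the same side as the node. The other end and the other child are \emph{inner}.

\smallskip
\emph{Second layer.}
Each $\mathsf U$-region and each $\mathsf L$-region carries a label $(s,\pi)$. Here $s$ is a side, and $\pi$ is one of the values below, each of which has a \emph{class}:
\begin{center}
\begin{tabular}{c|cccc}
$\pi$ & $\ast$ & $(0,0)$ & $(1,0)$ & $(2,1)$ or a pair in $\{2,3\}^2$\\ \hline
class & $0$ & $1$ & $2$ & $3$
\end{tabular}
\end{center}
A $\mathsf U$-region along the baseline has $\pi=\ast$. The two regions along a diagonal have the same label, with $\pi\neq\ast$. The label of a junction, and of its node, is that of the sixth triangle around it. Its side must be the side of the junction. If the diagonal at the junction has label $(s,(i,j))$, then the class of the junction must be $i$ when its side is $s$, and $j$ otherwise.

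Thus the leaves are the nodes of class $0$. At any other node, $\pi$ lists the classes of the outer and inner children.

\smallskip
\emph{Third layer.}
This is a closed set $A$, disjoint from the ground and lying above its boundary. The boundary passes through every junction of class $0$. Away from these junctions it is straight, meets no rail, and lies in the union of the closed $\mathsf L$-triangles. Its pieces lie on lines through lattice points, of slope $\frac12$, $1$ or $2$. In a region with $\pi\in\{2,3\}^2$, the slope must be $2$ if the side is left and $\frac12$ if it is right.

The boundary is empty or a single curve, and $A$ is closed under moving up or left. Let $A(y)$ and $G(y)$ be the sets of lattice points of $A$ and of the ground. Then (1) holds.

Consider the $\mathsf L$-region of a node with midpoint $c$. There the curve joins the junctions $(c-\ell,c)$ and $(c,c+\ell')$ of the two leaves adjacent to $c$, so its slope is $\ell'/\ell$. The slope rule therefore says: if both children have class at least $2$, then at the midpoint the leaf of the inner child is twice as long as the leaf of the outer child.

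\smallskip
\emph{The trees.}
Say that a leaf has type $T_0$, and that a parent of two leaves has type $T_1$. For $k\geq2$, a node has type $T_k$ if its outer child has type $T_{k-1}$ and its inner child has type $T_{k-2}$. In a node of type $T_k$ and length $\ell$, the leaf at the outer end has length $2^{-k}\ell$. For $k\geq2$, the leaf at the inner end has length $2^{1-k}\ell$.

By induction on its length, every node has some type $T_k$, and its class is $\min(k,3)$. Indeed, the values $(0,0)$, $(1,0)$ and $(2,1)$ of $\pi$ give $T_1$, $T_2$ and $T_3$. Otherwise the outer and inner children have types $T_i$ and $T_j$ with $i,j\geq2$, and the slope rule gives $j=i-1$.

Consider the successive ancestors of a leaf, from its parent on. The length of the outer leaf is unchanged when we pass from an outer child to its parent, and it is halved when we pass from an inner child. It is a positive integer, so all sufficiently large ancestors are outer children. Their union is thus a half-line, which we call a \emph{tower}. All nodes of a tower are determined by the half-line and by the length $m$ of the leaf at its endpoint. Distinct towers have disjoint interiors, and every leaf lies in a tower. So there are at most two towers, and if there are two, they share their endpoint.

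\smallskip
\emph{Countability.}
With a baseline and at least two cut points, the towers determine the first layer and the labels of all but finitely many regions. With a baseline and at most one cut point, there is no junction and no diagonal, and there are finitely many regions. We have also seen that there are finitely many boundaries when there is no baseline. So there are countably many choices for the first two layers. Given these, the boundary of $A$ is empty, is a lattice line, or is determined up to at most two half-lines. Hence $Y$ is countable.

\smallskip
\emph{Property (2).}
Take the towers $(-\infty,0]$ and $[0,\infty)$ with $m=1$, and draw and label their nodes as above. Give the $\mathsf L$-quadrant at $(0,0)$ a label with $\pi=(0,0)$. Join the junctions of consecutive leaves. The slope is $1$ in this quadrant and at the midpoints of nodes of types $T_1$ and $T_3$. At the other midpoints it is $2$ for left nodes and $\frac12$ for right nodes. All rules are satisfied.

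\smallskip
\emph{Property (3).}
Suppose that $A$ and the ground are both non-empty. Then there is a baseline, and $A$ has a boundary. If there were at most one cut point, this boundary would be a full line of positive slope, while the $\mathsf L$-triangles would cover at most a quadrant. So there is a leaf, and hence a tower. The endpoint of the towers is a distinguished point of the baseline, so $y$ is aperiodic.

For large $k$, the tower has a node of type $T_k$ and length $2^km$ at its endpoint. The inner child of this node has an outer leaf of length $2m$. These leaves go to infinity, and the junction of each is a point of $A$ within $2m$ of the ground. Centering $y$ at these junctions and taking a limit gives the required $y'$.
\end{proof}

\section*{Conclusions and future work}

Consider countable SFTs that have an aperiodic configuration. In dimension at most $2$, simplest aperiodic configurations exist and are exactly the semilinear aperiodic ones. In dimension $3$ they exist, but possibly none of them is semilinear. From dimension $4$ on they need not exist. The descriptions of levels $0$, $1$ and $2$, on the other hand, do not depend on the dimension.

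Our proof in dimension $3$ glues configurations together, so it may leave the orbit closure from which it starts. We have not determined whether this can be avoided.

\begin{op}
In a countable three-dimensional SFT, is there a simplest aperiodic configuration below every aperiodic configuration?
\end{op}

\end{document}
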